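\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\oo}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Mean-field limit for reflected Brownian motion]{Validity and failure of the mean-field limit for reflected Brownian motion in the orthant}
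\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ Brownian particles on the half-line, where particle $i$ is displaced by $\rho^n_{ij}/(n-1)$ times the boundary local time of particle $j$. The coefficients are random, have mean $a$, and are independent within each row. Atar proved convergence to the nonlinear reflected Brownian motion for coefficients in a compact subset of $(-1,1)$, and asked whether this extends to compact subsets of $(-1,\infty)$. We show that the extension holds if and only if the initial law has no atom at the origin. If the atom has mass $p$, convergence holds when $p\sup\E|\rho^n_{ij}|<1$, while it can fail, by symmetry breaking, when $pa$ exceeds a universal constant. For mutually independent coefficients we prove convergence for every initial law; in the i.i.d.\ case a first moment suffices. For bounded coefficients and i.i.d.\ initial positions we obtain the optimal rate $n^{-1/2}$.
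\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-$n$ behavior of the semimartingale reflected Brownian motion (SRBM)
\begin{equation}\label{sys}
X^n_i(t)=X^n_{0,i}+W^n_i(t)+L^n_i(t)+\frac1{n-1}\sum_{j\ne i}\rho^n_{ij}L^n_j(t),\qquad i\in[n],\ t\ge0.
\end{equation}
The $W^n_i$ are independent Brownian motions (BM) with drift $b$ and variance $\sigma^2>0$, and $L^n_i$ is the local time that keeps $X^n_i$ nonnegative. The initial positions are exchangeable, with marginal law $\mu_0$. When the coefficients average to $a>-1$, the candidate limit is the \emph{nonlinear RBM}
\begin{equation}\label{NLR}\tag{NLR}
\oo X(t)=\oo X_0+\oo W(t)+\oo L(t)+a\la(t),\qquad \la(t)=\E\oo L(t),\qquad \oo X_0\sim\mu_0.
\end{equation}
Atar \cite{atar} proved convergence to \eqref{NLR} in two cases. In the first, $\rho^n_{ij}=a$. In the second, the coefficients are random with mean $a$, are independent within each row, and satisfy $|\rho^n_{ij}|\le1-\eps$. He posed the problem of weakening this bound to $-1<c_1\le\rho^n_{ij}\le c_2<\infty$.

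Our main result, Theorem \ref{th:main}, solves this problem. The answer depends on
\[
p=\mu_0(\{0\}).
\]
Convergence holds whenever $p\sup\E|\rho^n_{ij}|<1$. This covers both the random case of \cite{atar} and the entire proposed range when $p=0$. For every $p>0$, however, the proposed extension is false. In the counterexample the particles are split at random into two classes, each of which pushes the other away from the origin. One class wins at arbitrarily small times, and the mean local time ends up at least twice as large as \eqref{NLR} predicts.

The counterexample uses dependence between the rows. Our second result, Theorem \ref{th:ind}, shows that for mutually independent coefficients the limit holds for every $\mu_0$. The positive results rest on estimates for deterministic matrices. These also give the optimal rate in the homogeneous case, for all $a>-1$.

\subsection*{Motivation}
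Nonpositive coefficients arise in heavy-traffic limits of Jackson networks \cite{reiman}, and the Skorohod problem is then solved by a contraction \cite{har-rei}. The SRBM exists under the much weaker completely-$\calS$ condition \cite{tay-wil}, under which even pathwise uniqueness can fail \cite{bass-bur}. It is therefore natural to ask how much of the mean-field theory survives without the contraction. We find that the contraction condition is needed only for the particles that start at the origin, and that it cannot be dropped for them.

\subsection*{Related work}
The closest works are \cite{atar} and that of Baker, Hambly and Jettkant \cite{bhj}. The latter treats the homogeneous mean-field limit for $a\le0$, including finite-time breakdown, and obtains the rate $n^{-1/2}$ for the mean local time when $a\in(-1,0]$. For $a>0$, the homogeneous result of \cite{atar} is proved by penalization and comes without a rate. In \cite{bhj}, breakdown is governed by the product of $|a|$ and the mass at the origin. Our condition on $p$ is of the same nature, and the argument in Proposition \ref{p:nlr}(i) is theirs. Joint many-station and heavy-traffic limits are studied in \cite{atar2}. Fluid limits of heterogeneous networks, with reflection operators of spectral radius less than one, appear in \cite{cpw}.

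For Lipschitz interactions on graphs and i.i.d.\ initial data, a condition on the degrees alone gives the mean-field limit \cite{dgl}. Theorem \ref{th:rows} is an analogue for local-time interaction, and the counterexample shows that the analogy has limits. Our dimension-free stability estimate follows the invariant convex set method of Dupuis and Ishii \cite{dup-ish}; what is needed here is a set whose size does not grow with $n$. The counterexample compares entrance and exit costs, in the spirit of Freidlin--Wentzell theory.

\subsection*{Notation}
Write $x^\pm=\max(\pm x,0)$, $\mathbf I$ for the identity matrix, $\one$ for the vector of ones, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_\op$ for the corresponding operator norm. For $v\in\R^n$, let $\lan v\ran=n^{-1}\sum_iv_i$ and $|v|_n=\lan v^2\ran^{1/2}$. For a real path $f$ and an interval $I=[s,t]$, let
\[
\|f\|_t=\sup_{[0,t]}|f|,\qquad f(I)=f(t)-f(s),\qquad \osc_If=\sup_If-\inf_If,
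\]
and let $w_T(f,\delta)$ be the modulus of continuity on $[0,T]$. These operations, as well as products, act on vectors componentwise. For continuous $f$ with $f(0)\ge0$, the Skorohod regulator is $\Phi(f)(t)=\sup_{s\le t}f(s)^-$. It satisfies
\begin{equation}\label{phi}
\|\Phi(f)-\Phi(g)\|_t\le\|f-g\|_t,\qquad \Phi(f)([s,t])\le\sup_{u\in[s,t]}(f(s)-f(u)).
\end{equation}
The superscript $n$ is often omitted.

\section{Setting and results}

Fix $b\in\R$, $\sigma>0$ and a probability measure $\mu_0$ on $\R_+$. As in \cite{atar}, we assume that $X^n_0$ is exchangeable with marginals $\mu_0$, and that its empirical measure tends to $\mu_0$ in probability. Let $A_{ij}=\rho^n_{ij}/(n-1)$ for $i\ne j$, $A_{ii}=0$, and $R=\mathbf I+A$.

\begin{definition}\label{def}
An SRBM with reflection matrix $R$ is a pair $(X,L)$ of continuous adapted $\R_+^n$-valued processes on a filtered probability space, such that $X=X_0+W+RL$. Here $W$ is an $\{\calF_t\}$-BM with independent components of drift $b$ and variance $\sigma^2$, and each $L_i$ is nondecreasing, starts at $0$, and increases only when $X_i=0$.
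\end{definition}

A matrix is \emph{completely-$\calS$} if each of its principal submatrices maps some nonnegative vector to a strictly positive one. This holds for $R$ if all $\rho^n_{ij}>-1$, as is seen by testing with a vector of ones.

\begin{theorem}[\cite{tay-wil}; {\cite[Theorems 3.1 and 5.1]{wil}}]\label{th:srbm}
If $R$ is completely-$\calS$, then an SRBM exists and is unique in law. Moreover, there is a constant $C_R$ such that $\max_iL_i(I)\le C_R\max_i\osc_IW_i$ for all intervals $I$.
\end{theorem}

For $a>-1$, equation \eqref{NLR} has a unique solution with $\la$ finite and continuous \cite{atar}; see also the end of Section \ref{s:stab}. Let $\mu_t$ be the law of $(\oo X(t),\oo L(t))$, and set
\[
\mu^n_t=\frac1n\sum_i\delta_{(X_i(t),L_i(t))},\qquad \la^n=\lan L\ran.
\]
We say that \emph{the mean-field limit holds} if, for each $k$, $(X_i,L_i)_{i\in[k]}$ converges in distribution to $k$ independent copies of $(\oo X,\oo L)$, and $(\mu^n,\la^n)\to(\mu,\la)$ in probability. Path spaces carry the locally uniform topology. This is the conclusion of both main theorems of \cite{atar}.

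To measure the error, let
\[
\oo L_i=\Phi(X_{0,i}+W_i+a\la),\qquad \oo X_i=X_{0,i}+W_i+a\la+\oo L_i,
\]
and, for a fixed $T>0$,
\[
\calE_i=\|X_i-\oo X_i\|_T+\|L_i-\oo L_i\|_T,\qquad \calE_*=\|\la^n-\la\|_T.
\]
The initial data enter through
\[
d_n=\sup_{x\ge0}\big|\lan 1_{\{X_0\le x\}}\ran-\mu_0([0,x])\big|,\qquad \eps_n=n^{-1/2}+(\E d_n^2)^{1/2}.
\]
Always $\eps_n\to0$ (Lemma \ref{l:crit}). For i.i.d.\ initial positions, $\eps_n=O(n^{-1/2})$ by the Dvoretzky--Kiefer--Wolfowitz inequality.

\subsection{Deterministic reflection}
Given $a>-1$, set
\[
D=A-\frac an\one\one^\top,\qquad r_i=\sum_jA_{ij},\qquad v_i=\Big(n\sum_jD_{ij}^2\Big)^{1/2}.
\]
The first estimate allows any $\mu_0$ and places no bound on individual coefficients.

\begin{theorem}\label{th:spec}
Let $a>-1$ and $\|D\|_\op\le(1-a^-)/18$. Then $R$ is completely-$\calS$ and, with $C=C(a,b,\sigma,T)$,
\begin{align}
\big(\E[\calE_*^2+\lan\calE^2\ran]\big)^{1/2}&\le C(\|D\|_\op+\eps_n),\label{spec1}\\
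\E\calE_i&\le C(1+v_i)(\|D\|_\op+\eps_n)+C|r_i-a|,\qquad i\in[n].\label{spec2}
\end{align}
\end{theorem}

In the homogeneous case $\|D\|_\op=|a|/(n-1)$, so the error is $O(\eps_n)$. The bound \eqref{spec1} also applies to sparse networks, for example when $A$ is $a/d$ times the adjacency matrix of a $d$-regular graph whose nontrivial eigenvalues are $o(d)$.

The second estimate shows that only the row sums matter when the atom is small.

\begin{theorem}\label{th:rows}
Let $a>-1$ and let $R$ be completely-$\calS$. Suppose that $|\rho^n_{ij}|\le K$ and $\max_i\sum_j|A_{ij}|\le\kappa$, where $\kappa p<1$. Then, with $C=C(a,b,\sigma,T,\mu_0,K,\kappa)$,
\[
\E[(\calE_*+\calE_i)\wedge1]\le C\big(\eps_n+\lan|r-a|\ran+|r_i-a|\big),\qquad i\in[n].
\]
\end{theorem}

\subsection{Random reflection}
Now let the coefficients be random variables on a probability space $(\Xi,Q)$, with values in $(-1,\infty)$. For $\xi\in\Xi$, the \emph{quenched} law $Q_\xi$ is the law of $(X_0,W,X,L)$ for the matrix $R(\xi)$. It is measurable in $\xi$: the pairs (matrix, law) obeying Definition \ref{def} form a Borel set, which is the graph of a function by uniqueness. The \emph{annealed} law is $\QQ=Q(d\xi)Q_\xi$. A quenched statement is one that holds under $Q_\xi$ for $Q$-a.e.\ $\xi$.

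\begin{assumption}\label{assn}
i. There is $K\in[1,\infty)$ such that $-1<\rho^n_{ij}\le K$ for all $n,i,j$.

ii. All the $\rho^n_{ij}$ have the same mean $a$.

iii. For each $n$ and $i$, the variables $\rho^n_{ij}$, $j\ne i$, are independent.
\end{assumption}

\begin{theorem}\label{th:main}
i. Let Assumption \ref{assn} hold, and suppose $p\sup_{n,i,j}\E^Q|\rho^n_{ij}|<1$. Then the mean-field limit holds, both quenched and annealed. Moreover, with $C$ independent of $n$,
\begin{equation}\label{rate}
\max_{i\in[n]}\E^\QQ[(\calE_*+\calE_i)\wedge1]\le C\eps_n.
\end{equation}

ii. There is a universal constant $\beta_0$ with the following property. If $ap\ge\beta_0$, then there are $t_0>0$ and coefficients with values in $\{0,2a\}$, satisfying Assumption \ref{assn}, such that for each $t\in(0,t_0]$ the probability of
\[
\la^n(t)\ge2\la(t)>0
\]
tends to $1$, both quenched and annealed.

Consequently, the mean-field limit holds for all coefficients that satisfy Assumption \ref{assn}(ii),(iii) and lie in a compact subset of $(-1,\infty)$ if and only if $\mu_0(\{0\})=0$.
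\end{theorem}

\begin{theorem}\label{th:ind}
For every $\mu_0$, the mean-field limit holds, both quenched and annealed, in each of the following cases.

i. Assumption \ref{assn} holds and, for each $n$, all the $\rho^n_{ij}$ are mutually independent. In this case \eqref{rate} holds as well.

ii. $\rho^n_{ij}=\rho_{ij}$, where $(\rho_{ij})_{i\ne j}$ is an infinite i.i.d.\ array with values in $(-1,\infty)$ and finite mean $a$.
\end{theorem}

{\it Remark.} The lower bound in Theorem \ref{th:ind}(ii) cannot be relaxed. If $Q(\rho_{12}\le-1)>0$, then for every $n$ the matrix $R$ fails to be completely-$\calS$ with positive probability. The rate $n^{-1/2}$ cannot be improved either, even in the homogeneous case; see the remark following the proof of Theorem \ref{th:spec}.

{\it Open problem.} For nonnegative coefficients, Theorem \ref{th:main} gives convergence when $ap<1$ and a counterexample when $ap\ge\beta_0$. Our value of $\beta_0$ is very large, and we have not determined the exact threshold.

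\section{The case of deterministic reflection coefficients}

The proofs use three propositions, which we state now and prove in Sections \ref{s:stab}--\ref{s:max}. Throughout, $a>-1$ and $\gamma=1-a^-$. The constant $C$ may change from line to line and never depends on $n$.

The first proposition is deterministic. It replaces the contraction argument, which is not available for $a\ge1$.

\begin{proposition}\label{p:stab}
Let $f_1,\dots,f_n$ be continuous paths with $f_i(0)\ge0$. For a continuous real path $y$ with $y(0)=0$, let $F(y)=n^{-1}\sum_i\Phi(f_i+ay)$. Then for any two such paths,
\[
\|y-y'\|_T\le\max\{1+a,(1+a)^{-1}\}\,\big\|(y-F(y))-(y'-F(y'))\big\|_T.
\]
\end{proposition}

\begin{proposition}\label{p:nlr}
i. One has $\la(I)\le C|I|^{1/2}$ for intervals $I\subset[0,T]$, and $\PP(\oo X(t)=0)=0$ for $t>0$.

ii. For deterministic $c\in\R^n$ with $s=\sum_jc_j$,
\[
\E\Big\|\sum_jc_j\oo L_j-s\la\Big\|_T^2\le C(|c|^2+s^2\eps_n^2).
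\]
In particular, $\E\|\lan\oo L\ran-\la\|_T^2\le C\eps_n^2$.
\end{proposition}

Let $\calD_m$ be the partition of $[0,T]$ into $2^m$ equal intervals. For an SRBM, define
\[
q_m=\Big(\sum_{I\in\calD_m}|L(I)|_n^2\Big)^{1/2},\qquad \Sigma_m=\sum_{l\ge m}q_l,\qquad \omega_m=|w_T(W,2^{-m}T)|_n.
\]
The standard bound on the Brownian modulus of continuity gives
\begin{equation}\label{omega}
\E\omega_m^2\le C(m+1)2^{-m}.
\end{equation}

\begin{proposition}\label{p:max}
i. For every $n\times n$ matrix $M$, one has $\big|\|ML\|_T\big|_n\le\|M\|_\op\Sigma_0$.

ii. If $\|D\|_\op\le\gamma/18$, then $R$ is completely-$\calS$ and $\E\Sigma_0^2\le C$.
\end{proposition}

We also record why bounds on $\calE$ suffice.

\begin{lemma}\label{l:crit}
One has $\eps_n\to0$. If, for every $T$, the quantities $\calE_*$, $\lan\calE\wedge1\ran$ and $\calE_i$ (for each fixed $i$) tend to $0$ in probability, then the mean-field limit holds.
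\end{lemma}

\begin{proof}
Let $B$ be $[0,x]$ or $[x,\infty)$. Since $B$ is closed, the positive part of $\lan1_{\{X_0\in B\}}\ran-\mu_0(B)$ tends to $0$ in probability. This variable is bounded and centered, so it tends to $0$ in $L^1$. The Glivenko--Cantelli argument then gives $d_n\to0$ in probability.

By \cite[Chapter I, Proposition 2.2]{sznitman}, the pairs $(X_{0,i},W_i)_{i\in[k]}$ are asymptotically i.i.d. By continuity of $\Phi$, so are $(\oo X_i,\oo L_i)_{i\in[k]}$, and by the same proposition the empirical measure of the paths $(\oo X_i,\oo L_i)$ tends to the law of $(\oo X,\oo L)$. Replacing these paths by $(X_i,L_i)$ moves the empirical measure on $[0,T]$ by at most $2\lan\calE\wedge1\ran$ in the bounded Lipschitz distance.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:spec}.}
Put $f_i=X_{0,i}+W_i$. Then
\begin{equation}\label{rep}
L_i=\Phi(f_i+a\la^n+(DL)_i).
\end{equation}
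Hence $\|\la^n-F(\la^n)\|_T\le\lan\|DL\|_T\ran$, while $F(\la)=\lan\oo L\ran$. Proposition \ref{p:stab} and \eqref{phi} give
\begin{equation}\label{key}
\calE_*\le C\big(\lan\|DL\|_T\ran+\|\lan\oo L\ran-\la\|_T\big),\qquad
\calE_i\le3\big(|a|\calE_*+\|(DL)_i\|_T\big).
\end{equation}
These inequalities hold for any completely-$\calS$ matrix $R$. Now \eqref{spec1} follows from Propositions \ref{p:nlr}(ii) and \ref{p:max}. For \eqref{spec2}, write
\[
\|(DL)_i\|_T\le\|(D\oo L)_i\|_T+v_i|\calE|_n.
\]
Since $\sum_jD_{ij}=r_i-a$, Proposition \ref{p:nlr}(ii) bounds the mean of the first term by $C(v_in^{-1/2}+|r_i-a|)$.
\qed

\medskip
{\it Remark.} Take $\rho^n_{ij}=a$ and i.i.d.\ initial positions. The same proof gives
\[
\|\lan\oo L\ran-\la\|_T\le(1+|a|)\calE_*+\lan\|DL\|_T\ran,
\]
and the last term is $O(1/n)$ in $L^2$. By the central limit theorem, $\sqrt n(\lan\oo L(T)\ran-\la(T))$ has a nondegenerate Gaussian limit. Thus $\calE_*$ is of exact order $n^{-1/2}$.

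\medskip
\noindent{\bf Proof of Theorem \ref{th:rows}.}
On a short time interval, only the particles near the origin transmit errors. We show that their total weight in each row is less than one.

Choose $p'>p$ and $\vartheta<1$ with $\kappa p'<\vartheta$. By Proposition \ref{p:nlr}(i), for each $t\ge0$,
\[
\lim_{\delta\downarrow0}\PP\Big(\min_{|s-t|\le\delta}\oo X(s)\le\delta\Big)=\PP(\oo X(t)=0)\le p.
\]
By compactness there are $\eta>0$ and $0=t_0<\dots<t_N=T$ such that $\PP(\min_{[t_k,t_{k+1}]}\oo X\le4\eta)\le p'$ for all $k<N$. Let
\[
\calA_k=\Big\{j:\min_{[t_k,t_{k+1}]}\oo X_j\le4\eta\Big\},\qquad
G=\Big\{\sum_{j\in\calA_k}|A_{ij}|\le\vartheta\text{ for all }i,k\Big\}.
\]
We claim that $\PP(G^c)\le C\eps_n$. Note first that every nonincreasing $\psi:\R_+\to\R_+$ satisfies
\begin{equation}\label{mono}
\Big|\lan\psi(X_0)\ran-\int\psi\,d\mu_0\Big|\le\psi(0)d_n.
\end{equation}
Given $X_0$, the events $\{j\in\calA_k\}$ are independent, and their probabilities are a nonincreasing function of $X_{0,j}$. Hence $\E(|\calA_k|/n-p')^+\le\eps_n$. Given its cardinality, $\calA_k$ is a uniformly distributed subset of $[n]$, by exchangeability. Also $|A_{ij}|\le2K/n$. By Hoeffding's inequality for sampling without replacement \cite{hoeff}, for $x>0$,
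\[
\PP\Big(\sum_{j\in\calA_k}|A_{ij}|>\kappa|\calA_k|/n+x\Big)\le e^{-nx^2/(2K^2)}.
\]
Take $x=(\vartheta-\kappa p')/2$. Markov's inequality and a union bound prove the claim.

Next let
\[
e_j=\|(A\oo L)_j-a\la\|_T,\qquad u_j(t)=\|L_j-\oo L_j\|_t,\qquad V(t)=\max_i\sum_j|A_{ij}|u_j(t).
\]
Proposition \ref{p:nlr}(ii) gives $\E e_j\le C(\eps_n+|r_j-a|)$. Since $L_j=\Phi(X_{0,j}+W_j+(AL)_j)$, we have by \eqref{phi}
\begin{equation}\label{uj}
u_j(t)\le V(t)+e_j,\qquad \|X_j-\oo X_j\|_t\le2(V(t)+e_j).
\end{equation}
Suppose that $t\in[t_k,t_{k+1}]$ and $V(t)\le\eta$. If $j\notin\calA_k$ and $e_j\le\eta$, then $X_j$ and $\oo X_j$ are both positive on $[t_k,t]$, so $u_j(t)=u_j(t_k)$. For the other indices we use \eqref{uj}. At most $n\lan e\ran/\eta$ indices have $e_j>\eta$. Therefore, on $G$,
\[
V(t)\le V(t_k)+\big(\vartheta+2K\lan e\ran/\eta\big)V(t)+2K\lan e\ran.
\]
Suppose also that $\lan e\ran\le\delta$, where $\vartheta+2K\delta/\eta\le(1+\vartheta)/2$. Induction on $k$ gives $V(t)\le C_1\lan e\ran$ as long as $V(t)\le\eta$, with $C_1$ depending only on $N,K,\vartheta$. Decrease $\delta$ so that $C_1\delta<\eta$. Since $V$ is continuous and $V(0)=0$, it follows that $V(T)\le C_1\lan e\ran$. Thus on $G\cap\{\lan e\ran\le\delta\}$,
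\[
\calE_i\le3(C_1\lan e\ran+e_i),\qquad \calE_*\le(C_1+1)\lan e\ran+\|\lan\oo L\ran-\la\|_T.
\]
The complement of this event has probability at most $C(\eps_n+\E\lan e\ran)$, and the result follows.
\qed

\subsection{Proof of Proposition \ref{p:stab} (dimension-free stability)}\label{s:stab}
Let $\zeta=(y-F(y))-(y'-F(y'))$. If $a<0$, then \eqref{phi} gives $\|y-y'\|_T\le|a|\|y-y'\|_T+\|\zeta\|_T$, which suffices.

Let $a\ge0$. Put $\ell_i=\Phi(f_i+ay)$ and $x_i=f_i+ay+\ell_i$, and define $\ell_i',x_i'$ from $y'$ in the same way. With $u=\ell-\ell'$,
\begin{equation}\label{diff}
y-y'=\lan u\ran+\zeta,\qquad x_i-x_i'=u_i+a\lan u\ran+a\zeta.
\end{equation}
Fix $\eta>a\|\zeta\|_T$. For $S\subset[n]$ and $q\in[0,1]$, let
\[
u_S=\frac1n\sum_{i\in S}u_i,\qquad B(q)=\eta\,\big(q+aq(1-q)\big).
\]
We claim that throughout $[0,T]$,
\begin{equation}\label{inv}
|u_S|\le B(|S|/n)\quad\text{for all }S\subset[n].
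\end{equation}
These constraints are closed and hold at time $0$. It is therefore enough to show that if they hold at a time $t<T$, then they hold for a short time afterwards. This is clear for $S=\emptyset$ and for constraints that are strict at $t$.

Suppose $u_S(t)=B(q)$, with $q=|S|/n>0$, and let $i\in S$. At time $t$, the constraints for $S\setminus\{i\}$ and for $S^c$ give, respectively,
\begin{align*}
u_i&\ge n\big(B(q)-B(q-1/n)\big)=\eta\big(1+a(1-2q+1/n)\big),\\
\lan u\ran&\ge B(q)-B(1-q)=\eta(2q-1).
\end{align*}
Hence $u_i+a\lan u\ran\ge\eta$, and \eqref{diff} yields $x_i(t)>x_i'(t)\ge0$. So every $\ell_i$ with $i\in S$ is constant near $t$. As the $\ell_i'$ are nondecreasing, $u_S$ is nonincreasing near $t$, and the constraint persists. The case $u_S(t)=-B(q)$ is symmetric. This proves \eqref{inv}.

Taking $S=[n]$ gives $\|\lan u\ran\|_T\le\eta$. Let $\eta\downarrow a\|\zeta\|_T$ and use \eqref{diff}.
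\qed

\medskip
This also gives a short proof that \eqref{NLR} is well posed. By \eqref{phi}, the map $y\mapsto\E\Phi(\oo X_0+\oo W+ay)$ is continuous and preserves the compact convex set of nondecreasing paths on $[0,T]$ with $y(0)=0$ and $y(I)\le\gamma^{-1}\E\osc_I\oo W$ for all $I$. It has a fixed point by Schauder's theorem. Two fixed points must agree, by Proposition \ref{p:stab} with i.i.d.\ inputs and the law of large numbers.

\subsection{Proof of Proposition \ref{p:nlr} (estimates for the nonlinear RBM)}
By \eqref{phi}, $\oo L(I)\le\osc_I\oo W+a^-\la(I)$. Taking expectations gives $\la(I)\le C|I|^{1/2}$. If $\oo X(t)=0$ and $t>0$, then $\oo W(t)-\oo W(t-h)\le C\sqrt h$ for all $h\in(0,t)$. This has probability zero, by the law of the iterated logarithm. Part (i) follows.

For (ii), every continuous $f$ with $f(0)=0$ satisfies
\[
\|f\|_T\le\sum_{m\ge0}\Big(\sum_{I\in\calD_m}f(I)^2\Big)^{1/2},
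\]
because an interval $[0,u]$, with $u/T$ dyadic, is a union of at most one member of each $\calD_m$. Since $\oo L$ is monotone, (i) and \eqref{omega} give
\[
\E\sum_{I\in\calD_m}\oo L(I)^2\le\E\big[\oo L(T)\,w_T(\oo L,2^{-m}T)\big]\le C2^{-m/3}.
\]
Hence, for a random continuous path $f$ starting at $0$,
\begin{equation}\label{chain}
\E f(I)^2\le\alpha\,\E\oo L(I)^2\text{ for all }I\quad\Longrightarrow\quad\E\|f\|_T^2\le C\alpha.
\end{equation}
Let $g(t,x)=\E\Phi(x+\oo W+a\la)(t)$, and decompose
\[
\sum_jc_j\oo L_j-s\la=\sum_j\Big(c_j-\frac sn\Big)\oo L_j+s\lan\oo L-g(\cdot,X_0)\ran+s\big(\lan g(\cdot,X_0)\ran-\la\big).
\]
If $Z_j$ are exchangeable and $\sum_jh_j=0$, then $\E(\sum_jh_jZ_j)^2=|h|^2(\E Z_1^2-\E Z_1Z_2)$. So \eqref{chain} applies to the first term with $\alpha=2|c|^2$. By conditional independence given $X_0$, it applies to the second with $\alpha=s^2/n$. By \eqref{mono}, the third is bounded by $|s|g(T,0)d_n$ on $[0,T]$.
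\qed

\subsection{Proof of Proposition \ref{p:max} (a maximal inequality)}\label{s:max}
For $I=[s,t]\in\calD_m$, let $g_i(I)=\sup_{u\in I}|(ML([s,u]))_i|$. The dyadic decomposition used above gives
\[
g_i(I)\le\sum_{l\ge m}\Big(\sum_{J\in\calD_l,\,J\subset I}(ML(J))_i^2\Big)^{1/2}.
\]
By Minkowski's inequality in the pair $(i,I)$,
\begin{equation}\label{gm}
\Big(\sum_{I\in\calD_m}|g(I)|_n^2\Big)^{1/2}\le\|M\|_\op\Sigma_m.
\end{equation}
The case $m=0$ is (i).

For (ii), note that $x^\top Rx\ge(\gamma-\|D\|_\op)|x|^2>0$ for $x\ne0$. If a principal submatrix $R'$ mapped no nonnegative vector to a strictly positive one, the minimax theorem would give a nonzero $y\ge0$ with $y^\top R'\le0$. Then $y^\top R'y\le0$, a contradiction. So $R$ is completely-$\calS$.

Take $M=D$. By \eqref{rep} and \eqref{phi},
\[
L_i(I)\le\osc_IW_i+a^-\lan L(I)\ran+g_i(I).
\]
Multiply by $L_i(I)$, average over $i$, and sum over $I\in\calD_m$. Using $\sum_IL_i(I)=L_i(T)$, the Cauchy--Schwarz inequality and \eqref{gm}, we obtain
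\[
\gamma q_m^2\le q_0\omega_m+\|D\|_\op q_m\Sigma_m.
\]
Consequently,
\begin{equation}\label{qm}
q_m\le(q_0\omega_m/\gamma)^{1/2}+\Sigma_m/18.
\end{equation}
Let $\theta=9/8$, $Z=\sum_m\theta^mq_m$ and $Y=\sum_m\theta^m\omega_m^{1/2}$. Since $\theta<2^{1/4}$, \eqref{omega} gives $\E Y^4\le C$. Theorem \ref{th:srbm} gives $q_m^2\le C'q_0\omega_m$ with $C'$ depending on $n$ and $R$, so $Z<\infty$ a.s. Also $\sum_m\theta^m\Sigma_m\le9Z$ and $q_0\le Z$. Summing \eqref{qm} with the weights $\theta^m$ yields $Z\le(Z/\gamma)^{1/2}Y+Z/2$. Therefore $\Sigma_0\le Z\le4Y^2/\gamma$.
\qed

\section{The case of random reflection coefficients}

The positive results follow from the deterministic estimates. The negative result follows from the next proposition, proved in Section \ref{s:break}.

\begin{proposition}\label{p:break}
There is a universal $\beta_0$ such that if $ap\ge\beta_0$, then the following holds for some $t_0=t_0(b,\sigma,\mu_0)>0$. Let $[n]=N_+\cup N_-$ be partitions with $|N_\pm|/n\to1/2$. Let $\rho^n_{ij}=2a$ when $i$ and $j$ are in different classes, and $\rho^n_{ij}=0$ otherwise. Then $\PP(\la^n(t)\ge2\la(t))\to1$ for every $t\in(0,t_0]$.
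\end{proposition}

Quenched convergence implies annealed convergence, by bounded convergence. We use this without further mention.

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}.}
i. Choose $\kappa>\sup\E^Q|\rho^n_{ij}|$ with $\kappa p<1$. Hoeffding's inequality in each row gives, for some $c>0$,
\[
Q\Big(\max_i\sum_j|A_{ij}|>\kappa\Big)\le ne^{-cn},\qquad
Q\big(\max_i|r_i-a|>n^{-1/3}\big)\le2ne^{-cn^{1/3}}.
\]
The quenched limit follows from the Borel--Cantelli lemma, Theorem \ref{th:rows} and Lemma \ref{l:crit}. Since $\E^Q|r_i-a|\le K(n-1)^{-1/2}$, integrating the bound of Theorem \ref{th:rows} gives \eqref{rate}.

ii. Let $\chi_1,\chi_2,\dots$ be independent fair signs, and set $\rho^n_{ij}=2a\,1_{\{\chi_i\ne\chi_j\}}$. Given $\chi_i$, the entries of row $i$ are i.i.d.\ uniform on $\{0,2a\}$. This conditional law does not depend on $\chi_i$, so Assumption \ref{assn} holds. For almost every sequence of signs, Proposition \ref{p:break} applies to $N_\pm=\{i\in[n]:\chi_i=\pm1\}$. Finally $\la(t)>0$, because $\oo W(t)$ is unbounded below.
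\qed

\medskip
In this example even the annealed one-particle limit fails. Indeed, $\E^\QQ L_1(t)=\E^\QQ\la^n(t)$ by exchangeability, and the variables $L_1(t)\le\|W_1\|_t$ are uniformly integrable.

\medskip
\noindent{\bf Proof of Theorem \ref{th:ind}.}
We use the following fact \cite[Theorem 4.4.5]{ver}. An $n\times n$ matrix with independent centered entries bounded by $K$ has operator norm at most $CK\sqrt n$, with probability at least $1-2e^{-n}$.

i. This fact gives $Q(\|D\|_\op>Cn^{-1/2})\le2e^{-n}$. Also $v_i\le C$, and the bounds on $r_i-a$ from the previous proof still hold. Apply Theorem \ref{th:spec} and Lemma \ref{l:crit}.

ii. For an integer $K\ge1$, let $a_K=\E^Q(\rho_{12}\wedge K)$. Define $D'$ in the same way as $D$, with $\rho_{ij}\wedge K$ and $a_K$ in place of $\rho_{ij}$ and $a$. Let $D''=D-D'$. By the above fact and the strong law of large numbers, almost every environment satisfies, for all $K$ and $i$,
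\[
\|D'\|_\op\to0,\qquad\sum_jD'_{ij}\to0,
\]
\[
\limsup_n\Big(\sum_j|D''_{ij}|+\frac1n\sum_{k,j}|D''_{kj}|\Big)\le4(a-a_K).
\]
Fix $\vartheta\in(\E^Q\rho_{12}^-,1)$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost every environment also has $\max_j\sum_iA_{ij}^-\le\vartheta$ for all large $n$. Fix such an environment and take $n$ large.

By \eqref{phi}, $L_i(I)\le\osc_IW_i+\sum_jA_{ij}^-L_j(I)$. Averaging over $i$ gives $\lan L(I)\ran\le(1-\vartheta)^{-1}\lan\osc_IW\ran$. Since $A_{ij}^-\le2/n$,
\[
L_i(I)\le\osc_IW_i+C\lan\osc_IW\ran.
\]
It follows that $\max_j\E L_j(T)\le C$ and $q_m^2\le C\omega_0\omega_m$, and so $\E\Sigma_0\le C$. These constants do not depend on $K$. Proposition \ref{p:max}(i) now gives
\[
\E\lan\|DL\|_T\ran\le C\|D'\|_\op+\frac Cn\sum_{k,j}|D''_{kj}|.
\]
Let $n\to\infty$ and then $K\to\infty$. By \eqref{key}, $\E\calE_*+\E\lan\calE\ran\to0$. For fixed $i$,
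\[
\|(DL)_i\|_T\le\|(D'\oo L)_i\|_T+3K\lan\calE\ran+\sum_j|D''_{ij}|L_j(T).
\]
The first term tends to $0$ in mean, by Proposition \ref{p:nlr}(ii). Taking the same two limits gives $\E\calE_i\to0$, and Lemma \ref{l:crit} applies.
\qed

\subsection{Proof of Proposition \ref{p:break} (symmetry breaking)}\label{s:break}
We work on geometric time scales. At each scale, the system enters an asymmetric state with probability at least about $e^{-C(ap)^{-1/5}pn}$, and leaves it with probability at most about $e^{-cpn}$. For large $ap$ the first probability is much larger. Since infinitely many scales lie below any positive time, the system is then found in the asymmetric state.

\smallskip
{\it Step 1: Setup.}
By rescaling space, assume $\sigma=1$. Put $\beta=ap$. In this proof $c,C,c_0,c_1$ are positive universal constants. We take $\beta$ above a universal constant and then $n$ large. Choose $t_0$ so that
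\[
|b|\sqrt{t_0}\le1,\qquad\int e^{-x^2/(4t_0)}\mu_0(dx)<2p.
\]
Let $N^0_\pm=\{i\in N_\pm:X_{0,i}=0\}$. The set of particles starting at $0$ is exchangeable, and its size is within $nd_n$ of $pn$. Hence, with probability tending to $1$,
\begin{equation}\label{init}
\sum_ie^{-X_{0,i}^2/(4t_0)}\le2pn,\qquad|N^0_\pm|\ge pn/3.
\end{equation}
From now on we condition on a value of $X_0$ satisfying \eqref{init}. All estimates will be uniform in this value and in $t\in(0,t_0]$. Fix subsets $S_\pm\subset N_\pm^0$ of size $m=\lceil n/a\rceil$. Then $m\le2pn/\beta$, and so $|N_\pm^0\setminus S_\pm|\ge pn/4$.

Let $\alpha=2a/(n-1)$ and $z_\pm=\alpha\sum_{j\in N_\pm}L_j$. Then $L_i=\Phi(X_{0,i}+W_i+z_\mp)$ for $i\in N_\pm$. For $y\ge0$, define
\begin{align*}
U_\pm(t,y)&=\frac\alpha{\sqrt t}\sum_{i\in N_\pm}\big(\|W_i\|_t-X_{0,i}-y\sqrt t\big)^+,\\
V_\pm(t,y)&=\frac\alpha{\sqrt t}\sum_{i\in N^0_\pm\setminus S_\pm}\big(-W_i(t)-y\sqrt t\big)^+.
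\end{align*}
Since $z_\pm$ are nondecreasing, the formula for $\Phi$ gives, for $s\le t$,
\begin{align}
z_\mp(s)\ge y\sqrt t\quad&\Longrightarrow\quad z_\pm(t)\le z_\pm(s)+\sqrt t\,U_\pm(t,y),\label{up}\\
z_\mp(t)\le y\sqrt t\quad&\Longrightarrow\quad z_\pm(t)\ge\sqrt t\,V_\pm(t,y).\label{low}
\end{align}

{\it Step 2: Gaussian estimates.}
For $x\ge0$ and $t\le t_0$,
\begin{equation}\label{gauss}
\PP(\|W_i\|_t>x\sqrt t)\le Ce^{-0.45x^2},\qquad\PP(-W_i(t)>(x+1)\sqrt t)\ge ce^{-0.55x^2}.
\end{equation}
Together with \eqref{init}, this gives
\[
\E U_\pm(t,y)\le C\beta e^{-0.45y^2},\qquad\E V_\pm(t,y)\ge c\beta e^{-0.55y^2}.
\]
Both variables have variance at most $Ca^2/n$. Set $y_0=(1.7\log\beta)^{1/2}$ and $y_1=(3\log\beta)^{1/2}$. By Chebyshev's inequality, with probability tending to $1$,
\begin{equation}\label{typ}
V_\pm(t,y_0)\ge y_0,\qquad U_\pm(t,\sqrt{0.9}\,y_0)\le\beta^{1/3},\qquad U_\pm(t,y_1)\le1/2.
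\end{equation}
Indeed, the three bounds on the means are $c\beta^{0.065}$, $C\beta^{0.3115}$ and $C\beta^{-0.35}$.

On the event \eqref{typ},
\begin{equation}\label{maxmin}
\max(z_+(t),z_-(t))\ge y_0\sqrt t,\qquad\min(z_+(t),z_-(t))\le(y_1+1)\sqrt t.
\end{equation}
The first inequality follows from \eqref{low}. For the second, apply \eqref{up} to the smaller of $z_\pm$ at the first time $s\le t$, if there is one, at which $\min(z_+,z_-)=y_1\sqrt t$. The same argument for \eqref{NLR}, using $a\E(\|\oo W\|_t-\oo X_0-y_1\sqrt t)^+\le C\beta^{-0.35}\sqrt t$, gives
\begin{equation}\label{lam}
a\la(t)\le(y_1+1)\sqrt t.
\end{equation}

We also need two exponential bounds. There are $c_0,c_1$ such that, with $H=c_0\beta$,
\begin{equation}\label{ld}
\PP(V_\pm(t,1)<H)\le e^{-c_1pn},\qquad\PP(U_\pm(t,H/2)>1/2)\le e^{-c_1pn}.
\end{equation}
For the first, each of the at least $pn/4$ indices in $N_\pm^0\setminus S_\pm$ has $-W_i(t)\ge2\sqrt t$ with probability at least $c$, independently. A binomial Chernoff bound gives the estimate and fixes $c_0$. For the second, let $y=H/2$ and $x_i=X_{0,i}/\sqrt t$. By \eqref{gauss},
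\begin{align*}
\E\exp\Big\{\frac y2\Big(\frac{\|W_i\|_t}{\sqrt t}-x_i-y\Big)^+\Big\}
&\le1+Cy\int_0^\infty e^{yv/2-0.45(x_i+y+v)^2}dv\\
&\le1+Cye^{-0.45y^2}e^{-0.45x_i^2}.
\end{align*}
By independence and \eqref{init}, the second probability in \eqref{ld} is at most
\[
\exp\big\{-y/(4\alpha)+Cye^{-0.45y^2}pn\big\}.
\]
Here $y/(4\alpha)=c_0p(n-1)/16$, and $ye^{-0.45y^2}\to0$ as $\beta\to\infty$. This proves \eqref{ld}.

\smallskip
{\it Step 3: The asymmetric state persists.}
Define
\[
\calT_\pm(t)=\{z_\pm(t)\ge H\sqrt t,\ z_\mp(t)\le\sqrt t\},\qquad\calT(t)=\calT_+(t)\cup\calT_-(t).
\]
Suppose that $\calT_+(t/4)$ holds, $U_-(t,H/2)\le1/2$ and $V_+(t,1)\ge H$. Then \eqref{up} gives $z_-(t)\le\sqrt t$, and \eqref{low} gives $z_+(t)\ge H\sqrt t$. By symmetry and \eqref{ld},
\begin{equation}\label{exit}
\PP(\calT(t/4)\setminus\calT(t))\le4e^{-c_1pn}.
\end{equation}

{\it Step 4: Entering the asymmetric state.}
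Choose $M=4^k$ with $4\beta^{1/3}\le\sqrt M\le8\beta^{1/3}$. Given $t\le t_0$, put
\[
s=t/M,\qquad s_0=0.9s,\qquad t'=s/4.
\]
Let $G_+$ be the event on which all of the following hold:
\begin{gather*}
z_+(s_0)\ge z_-(s_0),\qquad z_+(s_0)\ge y_0\sqrt{s_0},\qquad z_-(s_0)\le(y_1+1)\sqrt{s_0},\\
\sum_{i\in S_+}W_i(s_0)\le2m\sqrt s,\\
U_-(s,\sqrt{0.9}\,y_0)\le\beta^{1/3},\qquad U_-(t,y_1)\le1/2,\qquad V_+(t,1)\ge H.
\end{gather*}
Define $G_-$ by exchanging the two classes and making the first inequality strict. These events are disjoint. By \eqref{typ}, \eqref{maxmin}, \eqref{ld} and Chebyshev's inequality, $\PP(G_+\cup G_-)\ge1-\delta_n$, where $\delta_n\to0$ does not depend on $t$. Next let
\[
B_\pm=\Big\{\sum_{i\in S_\pm}(W_i(s)-W_i(s_0))\le-\beta^{2/5}m\sqrt s\Big\}.
\]
The sum is Gaussian, with mean at most $m\sqrt s$ and variance $0.1ms$. Since $m\le2pn/\beta$,
\[
\PP(B_\pm)\ge\varrho_n:=\exp(-C\beta^{-1/5}pn).
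\]
Moreover, $B_\pm$ is independent of $\calF_{s_0}\vee\sigma(W_i:i\notin S_\pm)$, and this $\sigma$-field contains both $G_\pm$ and $\calT(t')$.

We claim that $G_\pm\cap B_\pm\subset\calT_\pm(t)$. Consider the plus sign. Applying \eqref{up} on $[s_0,s]$,
\[
z_-(s)\le(y_1+1)\sqrt{s_0}+\beta^{1/3}\sqrt s\le2\beta^{1/3}\sqrt s\le\sqrt t/2.
\]
For $i\in S_+$ we have $L_i(s)\ge-W_i(s)-z_-(s)$. As $\alpha m\ge2$ and $\beta$ is large,
\[
z_+(s)\ge2\big(\beta^{2/5}-2-2\beta^{1/3}\big)\sqrt s\ge8\beta^{1/3}y_1\sqrt s\ge y_1\sqrt t.
\]
Now \eqref{up} on $[s,t]$ gives $z_-(t)\le\sqrt t$, and \eqref{low} gives $z_+(t)\ge H\sqrt t$. This proves the claim. Writing $\pi(t)=\PP(\calT(t)^c)$, we conclude that
\begin{equation}\label{enter}
\PP(\calT(t)\setminus\calT(t'))\ge\varrho_n(\pi(t')-\delta_n).
\end{equation}

{\it Step 5: Conclusion.}
Since $t=4^{k+1}t'$, \eqref{exit} gives $\PP(\calT(t')\setminus\calT(t))\le\eta_n:=4(k+1)e^{-c_1pn}$. Combined with \eqref{enter}, this yields
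\[
\pi(t)\le(1-\varrho_n)\pi(t')+\varrho_n\delta_n+\eta_n.
\]
Keep $n$ fixed and iterate along the times $t(4M)^{-j}$, letting $j\to\infty$. We obtain $\pi(t)\le\delta_n+\eta_n/\varrho_n$. For large $\beta$ we have $C\beta^{-1/5}<c_1$, so this bound tends to $0$ as $n\to\infty$. Finally, on $\calT(t)$, by \eqref{lam} and the definitions of $H$ and $y_1$,
\[
a\la^n(t)=\frac{n-1}{2n}\big(z_+(t)+z_-(t)\big)\ge\frac{c_0\beta}4\sqrt t\ge2(y_1+1)\sqrt t\ge2a\la(t).
\]
Since \eqref{init} holds with probability tending to $1$, the proof is complete.
\qed

\end{document}
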